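\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,bm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Heff}{{\cal H}_{\rm eff}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sla}[1]{{#1}\!\!\!/\,}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
\boldmath
{\Large\textbf{Sharp Conditions for the Lower Bounds on $\Delta M_{s,d}$\\[0.2cm]
in Constrained Minimal Flavour Violation}}
\unboldmath

\vspace{0.8cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
\noindent
We settle the two cases left open in the Blanke--Buras bound
$\Delta M_{s,d}\ge(\Delta M_{s,d})_{\rm SM}$ for Constrained Minimal Flavour
Violation (CMFV): box diagrams with neutral gauge bosons and with Majorana
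fermions. We work at one loop, allow any number of particles with arbitrary
mixing, and obtain conditions with optimal constants. Gauge boson boxes respect
the bound for all fermion masses if a ratio $\eta$ of anticommutators to
commutators of the gauge couplings is at most $5/3$. For mirror quarks of a
semisimple group, the bound holds for all couplings and masses if and only if
the weight of the quark has squared Killing length at most $1/6$. This becomes
$11/12$ if the mirror quarks are heavier than the gauge bosons. Majorana fermions
coupled to bosons with $n$ different masses $\ge M$ respect the bound for
arbitrary couplings if $m^2\le z_nM^2$. We determine the optimal $z_n$ for every
$n$: $z_1=1$, $z_2\simeq0.137$, and $z_n$ falls like $1/n^2$. For scalars coupled
only to the top family, $m\le M$ suffices for every $n$. When these conditions
fail, we bound the negative contributions uniformly in the fermion masses. We
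also exhibit a CMFV model that violates the bound although all particles in its
box diagrams are charged.
\end{abstract}
\end{titlepage}

\section{Introduction}\label{sec:intro}

The mass differences $\Delta M_{s,d}$ in the neutral $B$ systems are among the
best measured loop-induced observables. As lattice calculations and tree level
determinations of the CKM matrix improve \cite{Buras26}, even the sign of a
deviation from the Standard Model (SM) can discriminate between whole classes of
its extensions.

A well-known example is Constrained Minimal Flavour Violation (CMFV) \cite{CMFV}.
Here flavour and CP violation originate in the SM Yukawa couplings, as in the
more general framework of \cite{MFV}, and no new operators matter. With
$\lambda_t=V_{tb}^*V_{tq}$ and $q=d,s$, the effective Hamiltonian is
\be\label{Heff}
\Heff=\frac{\lambda_t^2}{128\pi^2\kappa}\,S\,J^\mu J_\mu\,,\qquad
J^\mu=\bar b\gamma^\mu P_Lq\,,\qquad \kappa=\frac{1}{32G_F^2M_W^2}\,.
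\ee
In the SM, $\kappa=M_W^2/g^4$ and the real function $S$ equals the Inami--Lim
function $S_0(x_t)$ \cite{IL}, where $x_t=m_t^2/M_W^2$. In general
$S=S_0+\Delta S$ and $\Delta M_q/(\Delta M_q)_{\rm SM}=|S|/S_0$.

Blanke and Buras \cite{BB} showed that the usual boxes with charged bosons and
Dirac fermions give $\Delta S\ge0$, because the GIM mechanism turns their
integrands into squares. They left two cases undecided:
\begin{enumerate}
\item A $U(1)$ gauge boson contributes negatively. For $SU(2)$ doublets the
charged boson outweighs its neutral partner, but no criterion was obtained for a
mixture of $SU(2)$ and $U(1)$ factors, and larger groups were not considered.
\item Majorana fermions can contribute with either sign, and no general
statement was reached.
\end{enumerate}

Later work has covered parts of this problem. In the MSSM at low $\tan\beta$ the
bound was found to hold in the numerical study \cite{ABG}. For one Majorana
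fermion and one scalar the box changes sign at equal masses \cite{ACHM}. Several
Majorana fermions with a single scalar occur in flavoured dark matter models
\cite{AB,FDM}, and it was noted in \cite{FDM} that the direct loop function
dominates the crossed one if the fermions are the lighter particles. Matching
formulae for generic particle content are given in \cite{BG,ACFM}. Dispersion
relations connect the signs of four-fermion coefficients to the ultraviolet
completion \cite{RR,AGS}, and have recently been used to find classes of
one-loop completions with a definite sign \cite{GMO}. To our knowledge it has not
been determined where the sign changes when many particles with unrelated masses
compete, or how this depends on the gauge group.

The aim of this paper is to answer these questions. We keep only the top Yukawa
coupling and define the left-handed fields $d_f=\sum_qV_{fq}q_L$, $f=u,c,t$. In
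this limit minimal flavour violation conserves three family numbers, carried by
the $d_f$, and the families $u$ and $c$ are identical. We consider any
renormalizable theory with these symmetries in which
\begin{enumerate}
\item every field carries either no family number or one unit of a single one,
as flavour singlets and triplets do,
\item there are no tree level flavour changing neutral currents among $d,s,b$,
\item the sector containing $W^\pm$ obeys the conditions of \cite{BB}, which we
spell out in Section~\ref{sec:F}.
\end{enumerate}
As in \cite{BB} we work at one loop and omit QCD corrections. We will show that
\be\label{main}
S\ \ge\ S_0+\sum_{\text{new gauge sectors}}S_V+S_B\,,
\ee
where $S_V$ and $S_B$, given in \eqref{SV} and \eqref{SB}, each contain just one
term that can be negative. Our main results are the conditions \eqref{critV} for
$S_V\ge0$ and \eqref{critB}, \eqref{critT} for $S_B\ge0$. Together they imply
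$\Delta M_{s,d}\ge(\Delta M_{s,d})_{\rm SM}$, and none of their constants can be
improved.

In Sections~\ref{sec:F} and \ref{sec:B} we derive \eqref{main}.
Section~\ref{sec:V} deals with neutral gauge bosons, and Section~\ref{sec:G}
turns the result into conditions on the gauge group. Majorana fermions are the
subject of Section~\ref{sec:M}. In Section~\ref{sec:viol} we ask what happens
outside our conditions. Section~\ref{sec:sum} collects the results.

\section{Contributions from flavour blind Bosons}\label{sec:F}

No tree level vertex joins two of the four external quarks, so only box diagrams
contribute to $S$. At each vertex the family number of the quark passes either to
the internal fermion or to the internal boson. Vertices of these two kinds cannot
share a line. Hence
\be
S=S_F+S_B\,,
\ee
where flavour is carried by the fermions in $S_F$ and by the bosons in $S_B$. We
use the 't~Hooft--Feynman gauge and treat the quarks as constant background
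fields. Since the left-handed operator in \eqref{Heff} is unique up to Fierz
transformations, we may give all four quarks the same colour. Internal colour
indices are included in the particle labels.

In $S_F$ the fermions $\Psi_i$ carry a conserved number and are Dirac fields. In
terms of real vectors $V_a$ and real scalars $\phi_\alpha$, including Goldstone
bosons, the most general interaction is
\be
{\cal L}=\bar\Psi_i\,(g_{ia}\gamma_\mu V_a^\mu+y_{i\alpha}\phi_\alpha)\,d_f
+{\rm h.c.}
\ee
For loop momentum $k$ we write
\be
r=-k^2\,,\qquad w_i=\frac1{r+m_i^2}\,,\qquad D_a=\frac1{r+M_a^2}\,,\qquad
\|X\|^2=\sum_{a,b}D_aD_b\,|X_{ab}|^2\,,
\ee
and likewise for scalar indices. CKM unitarity reduces the sum over families to
$\lambda_t$ times the $t$ family minus the $u$ family. We denote this difference
by $\sum'$ and define
\be
A_{ab}=\sump_i g_{ia}^*g_{ib}w_i\,,\qquad
B_{\alpha\beta}=\sump_i y_{i\alpha}^*y_{i\beta}w_i\,,\qquad
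C_{a\alpha}=\sump_i g_{ia}^*y_{i\alpha}m_iw_i\,.
\ee
The matrices $A$ and $B$ are hermitian. Real and imaginary parts are always taken
entry by entry. Photons and gluons drop out of the difference, and we take the
remaining bosons to be massive.

Eliminating $\Psi_i$ joins two vertices by $(\sla k+m_i)w_i$. After symmetrizing
in $k\to-k$ this adds $\frac12\lambda_t\,\Phi(-k)\Pi\,\Phi(k)$ to the Lagrangian
of $\Phi=(V,\phi)$, with
\begin{align}
\Pi^{\mu\nu}_{ab}&=\bar b\,(A_{ab}\gamma^\mu\sla k\gamma^\nu
 -A_{ba}\gamma^\nu\sla k\gamma^\mu)P_Lq
 =2i\IM A_{ab}\,\Sigma^{\mu\nu}+2i\RE A_{ab}\,E^{\mu\nu}\,,\nonumber\\
\Pi^\mu_{a\alpha}&=\Pi^\mu_{\alpha a}=2\RE C_{a\alpha}\,J^\mu\,,\qquad
\Pi_{\alpha\beta}=2i\IM B_{\alpha\beta}\,k\cdot J\,.
\end{align}
Here $\Sigma^{\mu\nu}=k^\mu J^\nu+k^\nu J^\mu-g^{\mu\nu}k\cdot J$ and
$E^{\mu\nu}=\pm\epsilon^{\mu\rho\nu\sigma}k_\rho J_\sigma$, the sign being
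conventional. The inverse kinetic operator $\cal G$ is $g_{\mu\nu}D_a$ for
vectors and $-D_\alpha$ for scalars. We expand
$\frac i2{\rm Tr}\ln(1+\lambda_t{\cal G}\Pi)$ to second order, which includes all
direct and crossed boxes. After Wick rotation,
\be
\Heff=-\frac{\lambda_t^2}{64\pi^2}\int_0^\infty dr\,r\,\tr({\cal G}\Pi)^2\,.
\ee
The angular averages of $(k\cdot J)^2$, $\Sigma^{\mu\nu}\Sigma_{\mu\nu}$ and
$E^{\mu\nu}E_{\mu\nu}$ are $-\frac14rJ^2$, $-\frac52rJ^2$ and $\frac32rJ^2$.
Therefore
\be\label{SF}
S_F=2\kappa\int_0^\infty dr\,r\Big[r\|\IM B\|^2+8\|\RE C\|^2
+10\,r\|\IM A\|^2-6\,r\|\RE A\|^2\Big]\,.
\ee
This extends the squares of \cite{BB} to arbitrary mixing. A square of
antisymmetrized couplings like the first term also appears in \cite{GMO}. All
terms with a physical scalar are non-negative, so we obtain a lower bound by
dropping them.

To include the Goldstone bosons we need two consequences of gauge invariance, see
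eqs.~(2.10) and (2.12) of \cite{BG}. First, the Goldstone boson of $V_a$ has
$y_{ia}=\pm i\,m_ig_{ia}/M_a$. Second, let
$K^f_{ab}=\sum_{i\in f}g^*_{ia}g_{ib}$. Its antisymmetric part is the expectation
value of a commutator of generators, and hence a combination of the
$\bar d_fd_fV$ couplings. These do not depend on $f$, so
\be\label{sumrule}
\IM(K^t-K^u)=0\,.
\ee
With $m_i^2w_i=1-rw_i$, the Goldstone entries become
$\RE C_{ab}=\pm r\IM A_{ab}/M_b$ and $\IM B_{ab}=-r\IM A_{ab}/(M_aM_b)$. Gauge and
Goldstone bosons together then give
\be\label{SV}
S_V=2\kappa\int_0^\infty\! dr\,r^2\sum_{a,b}D_aD_b
\Big[(10+4\tau_a+4\tau_b+\tau_a\tau_b)(\IM A_{ab})^2-6(\RE A_{ab})^2\Big]\,,
\ee
where $\tau_a=r/M_a^2$. We call a diagonal block of $A$ a gauge sector. The
contributions of different sectors add.

The SM provides a check. For the two real components of $W^\pm$ one has
$g_{ia}=\frac g2(1,i)$, and \eqref{SV} becomes the Inami--Lim function
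\be\label{S0}
S_0(x_t)=\frac{x_t^2}{4}\int_0^\infty d\tau\,
\frac{4+8\tau+\tau^2}{(\tau+x_t)^2(\tau+1)^2}\,.
\ee

We can now state our third assumption. The sector containing $W^\pm$ consists of
charged bosons $W_A$ with $M_A\ge M_W$. Its fermions are $u,c,t$ and any number of
heavier charge $+2/3$ quarks $T_i$ in the top family. The couplings $g_A$ of $W_A$
are the same for light quarks and leptons, and scalars do not affect muon decay,
so that $\sum_A|g_A|^2/M_A^2=2\sqrt2G_F$.

In this sector \eqref{sumrule} reads $\sum_{i\in t}g_{iA}^*g_{iB}=g_A^*g_B$. The
right-hand side has rank one, so $g_{iA}=c_ig_A$ with $\sum|c_i|^2=1$. Then
\be
S_V=\kappa\int_0^\infty\! dr\,\Big(\sum_i|c_i|^2m_i^2w_i\Big)^2\sum_{A,B}
\frac{|g_Ag_B|^2}{M_A^2M_B^2}
\left[4-\frac{3\tau_A\tau_B}{(1+\tau_A)(1+\tau_B)}\right]\,.
\ee
The first factor grows with the $m_i$, and the square bracket grows with $M_A$
and $M_B$. Replacing these masses by $m_t$ and $M_W$ in those two places gives
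\eqref{S0}. This sector thus contributes at least $S_0$, as found in \cite{BB},
and \eqref{main} follows.

\section{Contributions from flavoured Bosons}\label{sec:B}

In $S_B$ the bosons carry a conserved number and are complex, like squarks. We
write the fermions as Weyl fields $\psi_i$ with Majorana masses $m_i\ge0$. A
Dirac fermion is then a degenerate pair. The general interaction is
\be\label{LB}
{\cal L}=g_{ia}\,\psi_i^\dagger\bar\sigma^\mu d_f\,V^\dagger_{a\mu}
+y_{i\alpha}\,\psi_id_f\,\phi_\alpha^\dagger+{\rm h.c.}
\ee
This time we eliminate the bosons first. A scalar with source $j$ gives
$D_\alpha j^\dagger j$, and a vector gives $-D_aj_\mu^\dagger j^\mu$. A Fierz
transformation brings the sum into the form
$\frac12\lambda_tZ_{ij}\,\psi_i^\dagger\bar\sigma^\mu\psi_j\,J_\mu$ with the
hermitian matrix
\be\label{Z}
Z_{ij}(r)=\sump_\alpha y_{i\alpha}^*y_{j\alpha}D_\alpha
-2\sump_a g_{ia}g_{ja}^*D_a\,.
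\ee
For four-component Majorana spinors this is the vertex $\lambda_t\Gamma$ with
$\Gamma=\frac12J_\mu\gamma^\mu(ZP_L-Z^TP_R)$. The fermion loop gives
\be
\Heff=\frac{\lambda_t^2}{64\pi^2}\int_0^\infty dr\,r\sum_{i,j}w_iw_j
\tr\big[(\sla k+m_i)\Gamma_{ij}(\sla k+m_j)\Gamma_{ji}\big]\,.
\ee
The angular average of the trace is
$\frac12J^2[r|Z_{ij}|^2-2m_im_j\RE(Z_{ij}^2)]$. Hence
\be\label{SB}
S_B=\kappa\int_0^\infty dr\,r\sum_{i,j}w_iw_j
\Big[(r-2m_im_j)(\RE Z_{ij})^2+(r+2m_im_j)(\IM Z_{ij})^2\Big]\,.
\ee
For one fermion and one scalar this vanishes at $m=M$, in agreement with
\cite{ACHM}.

Suppose that a Dirac fermion enters \eqref{LB} through only one of its Weyl
components, say $(\psi_1+i\psi_2)/\sqrt2$. Then $Z_{j2}=iZ_{j1}$ for all $j$. The
terms proportional to its mass cancel, and all boxes containing it add up to a
non-negative amount. Such fermions may be deleted from $Z$, and the mass
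conditions below do not apply to them.

\section{Neutral Gauge Bosons}\label{sec:V}

Consider a new gauge sector, and let $m_1,\dots,m_n$ with $n\ge2$ be the
different masses of its fermions, counting all families. Then
$A=\sum_kK^{(k)}w_k$ with constant hermitian matrices $K^{(k)}$. Let $\eta$ be
the smallest number, possibly infinite, such that
\be\label{eta}
\|\RE K\|^2\le\eta\,\|\IM K\|^2
\ee
for all $r\ge0$ and all real linear combinations $K$ of the $K^{(k)}$. The real
part of $K$ comes from anticommutators of couplings and the imaginary part from
commutators, so $\eta$ measures how abelian the sector is. It equals $1$ for a
$W$-like boson and is infinite for a single $U(1)$ boson. It does not depend on
the values of the $m_k$.

We will show that if $m_k^2\ge zM_a^2$ for all $k$ and $a$, then
\be\label{critV}
\eta\le\tfrac16\Lambda_n(z)\qquad\Longrightarrow\qquad S_V\ge0\,.
\ee
Here $\Lambda_n(0)=10$, and for $z>0$
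\be\label{Lam}
\Lambda_n(z)=\min_{\deg P\le n-2}
\frac{\int_0^\infty d\tau\,\varphi P^2W}{\int_0^\infty d\tau\,P^2W}\,,\qquad
\varphi=10+8\tau+\tau^2\,,\quad W=\frac{\tau^2}{(1+\tau)^2(\tau+z)^{2n}}\,,
\ee
with $P$ a non-zero real polynomial. In particular $\eta\le5/3$ is sufficient for
any number of fermions with any masses.

We need a monotonicity property, which is a version of Markov's theorem on zeros
of orthogonal polynomials \cite[\S6.12]{Szego}. Let $\varphi$ be continuous and
strictly increasing. Let $L[W]$ be the minimum of a quotient of the form
\eqref{Lam}, for any positive weight $W$ and any fixed maximal degree for which
the integrals converge. If $h$ is non-decreasing and lies between two positive
constants, then
\be\label{markov}
L[hW]\ge L[W]\,,
\ee
with strict inequality if $h$ is strictly increasing.

To see this, put $W_\theta=h^\theta W$ for $0\le\theta\le1$. The stationary
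values $L$ of the quotient solve a symmetric generalized eigenvalue problem. They
and their eigenvectors $P$ can be chosen analytic in $\theta$. Since
$\int(\varphi-L)P^2W_\theta=0$, there is a point $\tau_0$ with
$\varphi(\tau_0)=L$, and first order perturbation theory gives
\be
\frac{dL}{d\theta}\int d\tau\,P^2W_\theta=\int d\tau\,
[\varphi(\tau)-\varphi(\tau_0)]\,[\ln h(\tau)-\ln h(\tau_0)]\,P^2W_\theta\ge0\,.
\ee
No eigenvalue decreases, which proves \eqref{markov}.

We return to \eqref{SV} and set $\Lambda=\Lambda_n(z)\ge10$ and
$\sigma_a=1/(1+\tau_a)$. Using $2\sigma_a\sigma_b\le\sigma_a^2+\sigma_b^2$ we
have
\begin{align}
&M_a^2M_b^2D_aD_b\,(10+4\tau_a+4\tau_b+\tau_a\tau_b-\Lambda)
=1+3\sigma_a+3\sigma_b-(\Lambda-3)\sigma_a\sigma_b\nonumber\\
&\qquad\ge\tfrac12\sigma_a^2\,[\varphi(\tau_a)-\Lambda]
+\tfrac12\sigma_b^2\,[\varphi(\tau_b)-\Lambda]\,.\label{split}
\end{align}
For $z=0$ this is non-negative. For $z>0$ we use \eqref{sumrule}, which says that
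the residues of $\IM A_{ab}$ sum to zero. Hence
$\IM A_{ab}=P(r)/\prod_k(r+m_k^2)$ with $\deg P\le n-2$. We multiply
\eqref{split} by $r^2(\IM A_{ab})^2$ and integrate. The first term on the right
becomes a positive multiple of
\be
\int_0^\infty d\tau\,(\varphi-\Lambda)P^2\,hW\,,\qquad
h=\prod_k\left(\frac{\tau+z}{\tau+m_k^2/M_a^2}\right)^2\,,
\ee
where $P$ is now written in terms of $\tau=\tau_a$. As $h$ is non-decreasing, this
is non-negative by \eqref{markov}. The second term is treated in the same way.
Altogether
\be
S_V\ge2\kappa\,[\Lambda_n(z)-6\eta]\int_0^\infty dr\,r^2\,\|\IM A\|^2\,,
\ee
which proves \eqref{critV}.

To show that the constant is optimal, take degenerate gauge bosons and a coupling
matrix $K\ge0$ with $6\|\RE K\|^2>\Lambda_n(z)\|\IM K\|^2$. Let $P$ be the
minimizer in \eqref{Lam}, and choose $A\propto KP(\tau)/\prod_k(\tau+m_k^2/M^2)$
with distinct $m_k^2/M^2$ just above $z$. We assign the poles with positive
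residue to the $t$ family and the others to the light families. The residues sum
to zero, so $K^t=K^u$. As the masses approach each other, $S_V$ is proportional,
with a positive factor, to a quantity tending to
\be
\int_0^\infty d\tau\,P^2W\sum_{a,b}
\big[\varphi\,(\IM K_{ab})^2-6(\RE K_{ab})^2\big]<0\,.
\ee
Finally, the trial polynomial $(\tau+z)^{n-2}$ gives
$\Lambda_n(z)=10+{\cal O}(z\ln z)$ for $z\to0$. Thus $5/3$ is optimal as well.

At $z=1$ the integrals in \eqref{Lam} are Beta functions, and one finds
\be\label{values}
\Lambda_2(1)=28\,,\qquad \Lambda_3(1)=40-4\sqrt{37}\,.
\ee
For $n=2$ and $z\le1$ we can also compare $W$ with $\tau^2/(\tau+z)^6$, for which
$\langle\tau\rangle=3z/2$ and $\langle\tau^2\rangle=6z^2$. Then \eqref{markov}
gives
\be\label{L2}
\Lambda_2(z)\ge10+12z+6z^2\qquad(0\le z\le1)\,.
\ee

\section{Which Gauge Groups respect the Bound?}\label{sec:G}

We now take one mirror multiplet per family, as in models with T-parity. Its mass
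is $m_1$ in the light families and $m_2\ne m_1$ in the top family. Then $n=2$ and
$A=K\,(w_2-w_1)$.

We begin with the case left open in \cite{BB}, an $SU(2)$ with any number of
$U(1)$ factors. The boson $W_H^\pm$ has mass $M$ and coupling $g_H/\sqrt2$. The
neutral mass eigenstates have masses $M_a$ and, after arbitrary mixing, real
couplings $g_a$. With $\tau=r/M^2$, eq.~\eqref{SV} becomes
\be\label{SU2}
S_V=\frac{\kappa g_H^4}{4M^4}\int_0^\infty\! dr\,r^2(w_2-w_1)^2
\left[\frac{4+8\tau+\tau^2}{(1+\tau)^2}-3\rho(r)^2\right],\quad
\rho(r)=\frac{4M^2}{g_H^2}\sum_ag_a^2D_a\,.
\ee
The number $\rho\equiv\rho(0)$ compares the neutral and charged current strengths.
It equals $1$ for a pure $SU(2)$. Provided $M_a^2\le8M^2$, we claim that
\be\label{rho}
S_V\ge0\ \text{ for all mirror masses}\qquad\Longleftrightarrow\qquad
\rho\le\frac2{\sqrt3}\,.
\ee
For $m_2=2m_1\to0$ the weight $r^2(w_2-w_1)^2$ concentrates at $r=0$, where the
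bracket equals $4-3\rho^2$. This proves necessity. For sufficiency we use
$\rho(r)\le\rho/(1+\tau/8)$ together with
\be
(4+8\tau+\tau^2)\Big(1+\frac\tau8\Big)^2-4(1+\tau)^2
=\frac{\tau}{64}\,(64-60\tau+24\tau^2+\tau^3)\ge0\,.
\ee
The last step holds because $64-60\tau+24\tau^2$ has no real zero.

If all $M_a\le M$, the ratio in \eqref{eta} is largest at $r=0$ and
$\eta=1+\rho^2/2$. For mirror quarks heavier than $W_H$, eq.~\eqref{values} then
relaxes the condition to $\rho^2\le22/3$.

In the Littlest Higgs model with T-parity \cite{HLP,LHT} one has, at leading
order, $M_{Z_H}=M=gf$ and $M_{A_H}=g'f/\sqrt5$. The couplings of $Z_H$ and $A_H$
have magnitudes $g/2$ and $g'/10$. This gives $\rho=6/5$, slightly above
$2/\sqrt3$. In the CMFV limit of this model the mirror contribution is therefore
negative for very light mirror quarks, a region of no phenomenological interest.
If the mirror quarks are heavier than $A_H$, we may take
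$z=0.05<\tan^2\theta_W/5$. Then \eqref{L2} gives $\Lambda_2>10.6$, while
$6\eta=10.32$. This proves the bound in the whole of that region.

Next let the heavy gauge bosons fill the adjoint representation of a semisimple
group $G=\prod_IG_I$, with coupling $g_I$ and mass $M_I$ for each simple factor.
This happens when $G\times G$ is broken to $G$ with an exchange parity. Let the
quark be a highest weight state $|d\rangle$, for some ordering of the roots, with
weight $\mu=(\mu_I)$. The mirror quarks fill the same representation, so
$K_{ab}=g_ag_b\langle d|T_aT_b|d\rangle$.

We define $C_I$ by $f_{abc}f_{abe}=C_I\delta_{ce}$ and put
$\delta_I=g_I^2/(r+M_I^2)$. From
$\IM\langle T_aT_b\rangle=\frac12f_{abc}\langle T_c\rangle$ we get
\be
\|\IM K\|^2=\frac14\sum_I\delta_I^2\,C_I|\mu_I|^2\,.
\ee
The state $|d\rangle\otimes|d\rangle$ is an eigenvector of
$\Omega=\sum_ag_a^2D_a\,T_a\otimes T_a$ with eigenvalue
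$\sum_I\delta_I|\mu_I|^2$, because the raising operators annihilate $|d\rangle$.
Hence
\be
\|\RE K\|^2-\|\IM K\|^2=\sum_{a,b}D_aD_bK_{ab}^2=\langle\Omega^2\rangle
=\Big(\sum_I\delta_I|\mu_I|^2\Big)^2\,.
\ee
The Cauchy--Schwarz inequality now gives
\be
\eta\le1+4\ell\,,\qquad \ell=\sum_I\frac{|\mu_I|^2}{C_I}\,,
\ee
with equality for equal $M_I$ and $g_I^2\propto1/C_I$. The number $\ell$ is the
squared length of the weight in the Killing metric. Combining this with
\eqref{critV} and its optimality for $n=2$, we obtain
\begin{align}
S_V\ge0\ \text{ for all couplings and masses}\quad&\Longleftrightarrow\quad
\ell\le\tfrac16\,,\label{kill1}\\
S_V\ge0\ \text{ for all couplings and all }m_{1,2}\ge\max_IM_I\quad
&\Longleftrightarrow\quad\ell\le\tfrac{11}{12}\,.\label{kill2}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
$G$ & representation & $\ell$ & $\ell\le1/6$\\
\hline
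$SU(N)$ & $\bm N$ & $(N-1)/(2N^2)$ & yes\\
$SO(N)$, $N\ge5$ & $\bm N$ & $1/(2N-4)$ & yes\\
$SU(5)$ & $\bm{10}$ & $3/25$ & yes\\
$SO(10)$ & $\bm{16}$ & $5/64$ & yes\\
$SU(3)\times SU(2)$ & $(\bm3,\bm2)$ & $17/72$ & no\\
$SU(2)\times SU(2)$ & $(\bm2,\bm2)$ & $1/4$ & no\\
$SU(2)$ & $\bm3$ & $1/2$ & no\\
\hline
\end{tabular}
\caption{\it The criterion \eqref{kill1} for some groups. All entries satisfy
\eqref{kill2}.}\label{tab}
\end{table}

Examples are listed in Table~\ref{tab}. The $SU(2)$ doublet of \cite{BB} has
$\ell=1/8$. The last three lines show that a negative gauge contribution does not
require a $U(1)$ factor.

\section{Majorana Fermions}\label{sec:M}

Let the bosons in \eqref{Z}, of spin 0 or 1, have $n$ different masses
$M_1,\dots,M_n\ge M$. We will show that for any number of fermions and arbitrary
complex couplings
\be\label{critB}
m_i^2\le z_nM^2\ \text{ for all }i\qquad\Longrightarrow\qquad S_B\ge0\,,
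\ee
where $z_n$ is the smallest positive root of
\be\label{hankel}
\det\left[\int_0^\infty dr\,r^{j+k}(r-2z)\,W_z(r)\right]_{j,k=0}^{n-1}=0\,,\qquad
W_z=\frac{r}{(r+z)^2(1+r)^{2n}}\,.
\ee
If $Z$ is block diagonal, the statement applies to each block separately. We set
$M=1$.

The first step reduces the problem to a single fermion. We start from the
elementary integral
\be
\frac{m^{2/3}}{r+m^2}=\int_0^{m^2}\frac{dz}{3z^{2/3}}\,\frac{r-2z}{(r+z)^2}\,.
\ee
For $m_i<m_j$, partial fractions then give
\be\label{mixture}
(r-2m_im_j)w_iw_j=\left[(\beta_j-\beta_i)\int_0^{m_i^2}
+\,\beta_j\int_{m_i^2}^{m_j^2}\right]\frac{dz}{3z^{2/3}}\,
\frac{r-2z}{(r+z)^2}\,,
\ee
where
\be
\beta_j=\frac{m_j^{1/3}(m_j+2m_i)}{m_j^2-m_i^2}\,,\qquad
\beta_i=\frac{m_i^{1/3}(m_i+2m_j)}{m_j^2-m_i^2}\,.
\ee
Both coefficients in \eqref{mixture} are positive, since
\be
(m_j^2-m_i^2)(\beta_j-\beta_i)
=\big(m_j^{1/3}-m_i^{1/3}\big)^3\big(m_j^{1/3}+m_i^{1/3}\big)\,.
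\ee
The kernel for two different fermions is thus a positive superposition of kernels
for a single fermion that is no heavier than $m_j$. Moreover
$\RE Z_{ij}=P(r)/\prod_k(r+M_k^2)$ with $\deg P\le n-1$. It is therefore enough
to prove, for all such $P$ and all $0<z\le z_n$, that
\be\label{single}
\int_0^\infty dr\,(r-2z)P^2\,hW_z\ge0\,,\qquad
h=\prod_k\left(\frac{r+1}{r+M_k^2}\right)^2\,.
\ee

The second step removes the boson masses. Let $\xi_n(z)=L[W_z]$ for $\varphi=r$
and $\deg P\le n-1$. Since $h$ is non-decreasing, \eqref{markov} shows that
\eqref{single} holds whenever $\xi_n(z)\ge2z$. After the rescaling $r\to zr$, the
ratio $\xi_n(z)/z$ is the minimum for the weight $r(r+1)^{-2}(r+1/z)^{-2n}$. By
\eqref{markov} it is strictly decreasing in $z$. It is continuous, and the
estimates below show that it passes through the value $2$. The matrix in
\eqref{hankel} is positive definite before this point and singular at it. This
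point is therefore $z_n$, and \eqref{critB} is proved.

The constant $z_n$ is optimal. For $z>z_n$ there is a $P$ that makes
\eqref{single} negative at $h=1$, and hence also for distinct $M_k$ slightly
above $1$. Write $P/\prod_k(r+M_k^2)=\sum_kc_k/(r+M_k^2)$. Take one gauge singlet
Majorana fermion with $m^2=z$ and squark-like scalars with masses $M_k$ and
$|y_k|^2\propto|c_k|$. Let the $k$-th scalar couple to the top family if $c_k>0$
and to the light families otherwise. This model has $S_B<0$.

We now evaluate $z_n$. Since $\xi_1(1)=2$, we recover the known value $z_1=1$
\cite{ACHM,FDM}. The GIM mechanism among squark-like scalars, as considered in
\cite{BB}, involves at least two masses. With $s=r/(1+r)$ we have
\be\label{change}
dr\,(r-2z)P^2W_z=ds\,F(r/z)\,p(s)^2\,,\qquad F(x)=\frac{x(x-2)}{(1+x)^2}\,,
\ee
where $p$ is an arbitrary polynomial of degree at most $n-1$. Put $a=z/(1-z)$,
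$I_0=-\ln z$ and $I_k=1/k-aI_{k-1}$. Then $\int_0^1ds\,s^kF=(1+a)G_k$ with
\be
G_k=[3(1+a)(k+2)-2]\,I_{k+1}-3\,.
\ee
For $n=2$ the condition \eqref{hankel} becomes $G_0G_2=G_1^2$. The matrix ceases
to be positive between $z=0.136$ and $z=0.138$, so that
\be
z_2\simeq0.137\,,\qquad \sqrt{z_2}\simeq0.37\,.
\ee
For general $n$ we have
\be\label{zn}
\frac1{5n^2}\le z_n\le\frac{3}{n^2+4n-2}\,.
\ee

For the lower estimate we normalize $\int_0^1p^2ds=1$. An expansion in Legendre
polynomials gives $p^2\le\sum_{k<n}(2k+1)=n^2$, and hence $p^2ds\le n^2dr$. The
function $F$ lies below $c=F(5)>0$ exactly for $x<5$, and
$\int_0^5F\,dx=\frac{15}2-4\ln6>0$. Consequently
\be
\int_0^1ds\,Fp^2\ge c-n^2z\int_0^5dx\,(c-F)\ge c\,(1-5n^2z)\,.
\ee

For the upper estimate we note that, by Gauss quadrature, $\xi_n(1)$ is the
smallest zero of the $n$-th orthogonal polynomial of $W_1$. This is a Jacobi
polynomial \cite{Szego},
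\be
(1+r)^nP_n^{(1,0)}\Big(\frac{1-r}{1+r}\Big)\propto
1-\frac{n^2}2\,r+\frac{n^2(n-1)^2}{12}\,r^2-\dots
\ee
Its zeros $r_k$ are positive, so
$\xi_n(1)\le\sum r_k^{-1}/\sum r_k^{-2}=6/(n^2+4n-2)\le2$. Hence $z_n\le1$. As
$W_1/W_z$ is non-decreasing for $z\le1$, we conclude that
$2z_n=\xi_n(z_n)\le\xi_n(1)$. This completes the proof of \eqref{zn}.

It follows that no fixed mass ratio protects the bound for all particle contents.
The reason is that the $t$ and $u$ families enter $Z$ with opposite signs. If the
bosons are scalars and couple only to the top family, a much stronger statement
holds. For any number of scalars and fermions,
\be\label{critT}
\max_im_i\le\min_\alpha M_\alpha\qquad\Longrightarrow\qquad S_B\ge0\,.
\ee
This is optimal already for one scalar. Individual terms with $i\ne j$ in
\eqref{SB} can now be negative, so the proof has to use the whole matrix $Z$.

Let $M=\min M_\alpha$, $v_i=\sqrt{rw_i}$ and $v_0=\sqrt{r/(r+M^2)}$, so that
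$v_0\le v_i\le1$. We have
\be\label{mm}
2rm_im_jw_iw_j=2v_iv_j\sqrt{(1-v_i^2)(1-v_j^2)}\le v_iv_j\,(2-v_i^2-v_j^2)\,.
\ee
Therefore $S_B\ge\kappa\int_0^\infty dr\,{\cal I}$ with
\be\label{calI}
{\cal I}=\sum_{i,j}v_iv_j|Z_{ij}|^2\,(v_iv_j+v_i^2+v_j^2-2)\,.
\ee
Let $v={\rm diag}(v_i)$ and $U=r\tr(vZvZ)$. This function vanishes at $r=0$ and
at infinity. Using $rv_i'=\frac12v_i(1-v_i^2)$ we find
\be
U'=\sum_{i,j}v_iv_j|Z_{ij}|^2\Big[2-\tfrac12(v_i^2+v_j^2)\Big]
+2r\tr(vZvZ')\,.
\ee
In the present case both $vZv$ and
$(rZ'+v_0^2Z)_{ij}=\sum_\alpha y_{i\alpha}^*y_{j\alpha}D_\alpha(v_0^2-rD_\alpha)$
are positive semidefinite. The trace of their product is non-negative, so the
last term in $U'$ is at least $-2v_0^2\tr(vZvZ)$. Adding the two expressions,
\be
{\cal I}+U'\ge\sum_{i,j}v_iv_j|Z_{ij}|^2
\Big[\tfrac12(v_i+v_j)^2-2v_0^2\Big]\ge0\,.
\ee
Since $U'$ integrates to zero, \eqref{critT} follows.

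\section{What happens outside these Conditions?}\label{sec:viol}

The negative term in \eqref{SB} does not require neutral particles. It is known
that crossed boxes can be built from complex fields \cite{ACFM,GMO}, and this
possibility exists within CMFV.

Add to the SM a colourless weak singlet Dirac fermion of mass $m$, whose Weyl
components $\chi_\pm$ have charge $\pm1$. Add also two flavour triplets of
coloured scalar doublets, whose lower components $\phi^f_\pm$ have charges $+2/3$
and $-4/3$. All new fields are odd under a parity, and
\be
{\cal L}\supset y\sum_f\big(\chi_+d_f\,\phi_+^{f\dagger}
+\chi_-d_f\,\phi_-^{f\dagger}\big)+{\rm h.c.}
\ee
A term proportional to $Y_uY_u^\dagger$ splits the scalar masses. We take them to
be $M_t$ and $M_u\ne M_t$ for both multiplets, with $M_t,M_u\le m$. Only the SM
operator is generated, and tree level processes are unchanged.

Writing $\chi_\pm=(\psi_1\pm i\psi_2)/\sqrt2$ we get $Z_{ij}=\delta_{ij}X$ with
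$X=|y|^2(D_t-D_u)$. The function $h=(r+m^2)^2X^2$ is strictly decreasing. Because
$\int_0^\infty dr\,r(r-2m^2)/(r+m^2)^4=0$, we obtain
\be
\Delta S=2\kappa\int_0^\infty dr\,\frac{r\,(r-2m^2)}{(r+m^2)^4}\,
\big[h(r)-h(2m^2)\big]<0\,.
\ee
The conclusion of \cite{BB} that charged particles always enhance
$\Delta M_{s,d}$ therefore has to be restricted to the uncrossed diagrams
computed there.

Even when our conditions fail, the negative contributions are limited. Consider a
gauge sector with family universal couplings, $K^t=K^u=K$. Since $0\le rw_i\le1$,
the two matrices $\RE K\pm r\RE A$ are positive semidefinite. The trace of their
product, with $D={\rm diag}(D_a)$ inserted in front of each, is non-negative.
This gives $r\|\RE A\|\le\|\RE K\|$. We also have
$(\RE K_{ab})^2\le K_{aa}K_{bb}$ and $\int dr\,D_aD_b\le1/(M_aM_b)$. Hence, for
all fermion masses,
\be\label{floorV}
S_V\ge-12\,\kappa\left(\sum_a\frac{K_{aa}}{M_a}\right)^2\,.
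\ee
Equality is approached by a single $U(1)$ boson with $m_1\ll M\ll m_2$.

For $S_B$ we note that \eqref{mm} and the bound by \eqref{calI} hold for any $Z$
and any masses. With $x=v_iv_j$, the coefficient of $|Z_{ij}|^2$ is at least
$x(3x-2)\ge-1/3$. Therefore
\be\label{floorB}
S_B\ge-\frac\kappa3\int_0^\infty dr\,\tr Z^2\,,
\ee
where $Z$ contains only couplings and boson masses. This constant is also
optimal. Indeed $F(1/2)=-1/3$, and for large $n$ the polynomial $p$ in
\eqref{change} can be concentrated near $r=m^2/2$.

\section{Summary}\label{sec:sum}

We have studied the one-loop box function in renormalizable CMFV models built
from flavour singlets and triplets. Only two terms can lower $\Delta M_{s,d}$,
and we have determined how far each of them can be controlled. The bound
$\Delta M_{s,d}\ge(\Delta M_{s,d})_{\rm SM}$ is preserved by
\begin{itemize}
\item any gauge sector with $\eta\le5/3$, and more generally with
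$\eta\le\Lambda_n(z)/6$ if the fermions are heavy,
\item in particular, mirror quarks of $SU(2)\times U(1)^N$ with $\rho\le2/\sqrt3$
and $M_a^2\le8M^2$, and of semisimple groups with $\ell\le1/6$, or with
$\ell\le11/12$ if they are heavier than the gauge bosons,
\item any number of Majorana fermions with $m^2\le z_nM^2$, for arbitrary
couplings to bosons with $n$ different masses $\ge M$,
\item any number of Majorana fermions and scalars coupled only to the top family,
if no fermion is heavier than the lightest scalar.
\end{itemize}
Conversely,
\begin{itemize}
\item beyond each of the thresholds in $\eta$, $\rho$, $\ell$ and $m/M$ there are
couplings and masses for which the sector contributes negatively,
\item this can happen without a $U(1)$ factor, and even without any neutral
particle in the loop,
\item the negative contributions remain bounded by \eqref{floorV} and
\eqref{floorB}.
\end{itemize}

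Optimality refers here to the sector in question. In a given model a negative
$S_V$ or $S_B$ may be compensated by physical scalars or by other sectors. Higher
orders, larger flavour representations and models with new operators are not
covered by our proof.

Should $\Delta M_{s,d}$ be found below the SM values, a CMFV explanation within
this class would need either a gauge sector with $\eta>5/3$ or a flavour blind
fermion heavier than $\sqrt{z_n}$ times the lightest flavoured boson.

\end{document}
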